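\documentclass[11pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{natbib}
\numberwithin{equation}{section}
\allowdisplaybreaks

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem*{notation}{Notation}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\vep}{\varepsilon}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calJ}{\mathcal{J}}
\newcommand{\calW}{\mathcal{W}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}

\begin{document}

\title{Brown-Resnick Random Fields with a Regularly Varying Extremogram}
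\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass{Primary 60G70, 60G60. Secondary 60G15, 60G57.}
\keywords{Brown-Resnick random field, regular variation, extremal index, long range dependence, random sup measure, Gaussian multiplicative chaos}

\begin{abstract}
We find the scaling limit of the extremes of every Brown-Resnick random field on $\Z^k$ whose extremogram is regularly varying with a negative exponent $-\nu$. If $\nu\ge k/2$, the limit is the same as for independent observations. If $\nu<k/2$, the extremal index vanishes, the maximum over a cube grows at a regularly varying rate with exponent $2\sqrt{2\nu k}-2\nu$, and the limit is a new self-similar Fr\'echet random sup measure, built from critical Gaussian multiplicative chaos. The slowly varying factor is arbitrary. We also prove that the centered maximum of a Gaussian field with stationary increments converges in law whenever the exponential of its variogram is regularly varying with a positive exponent.
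\end{abstract}

\maketitle

\section{Introduction}

A Brown-Resnick random field on $\Z^k$ is a field of the form
\begin{equation}\label{e:BR}
X(t)=\max_{i\ge1}U_i\exp\{W_i(t)-\gamma(t)/2\}.
\end{equation}
Here $(U_i)$ is a Poisson process on $(0,\infty)$ with intensity $u^{-2}du$. The $W_i$ are independent of it, and are independent copies of a centered Gaussian field $W$ with stationary increments, $W(0)=0$ and variogram $\gamma(t)=\E W(t)^2$. The field $X$ is stationary, max-stable and jointly regularly varying; see \cite{KSH}. Its extremogram, in the sense of \cite{DM}, is
$$
\chi(t)=\lim_{x\to\infty}\Prob\bigl(X(t)>x\mid X(0)>x\bigr)=2\Phi\bigl(-\sqrt{\gamma(t)}/2\bigr).
$$
We consider fields whose extremal dependence decays as a power:
\begin{equation}\label{e:RV}
\chi(t)\sim|t|^{-\nu}L(|t|)\quad\text{as }|t|\to\infty,
\end{equation}
where $\nu>0$ and $L$ is slowly varying.

The extremes of a regularly varying field are well understood when they come in finite clusters. Building on \cite{BS}, \cite{WS} and \cite{BP} described such clusters through the tail field, under an anticlustering condition. Proposition 6.2 of \cite{WS} shows that \eqref{e:BR} satisfies this condition exactly when $W(t)-\gamma(t)/2\to-\infty$ a.s. When it fails, the clusters need not end, and that theory says nothing about the size or the location of the extremes. The Borel-Cantelli lemma gives the condition for $\nu>k$, and $\nu=k$ is also the boundary of long range dependence in the sense of \cite{MORS}. On the other side, Theorem B of \cite{AIM} implies that the underlying group action is conservative for $\nu<k/4$.

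Extremal limit theorems in the conservative case go back to \cite{S04}. The limits are naturally described as random sup measures (\cite{OTV}), and they have been identified in \cite{LS}, \cite{SW} and \cite{CS} for models driven by null recurrent Markov chains. We know of no such theorem for Brown-Resnick fields.

In this paper we prove one under \eqref{e:RV} alone. Put $\rho=\sqrt{2\nu/k}$. Theorem \ref{t:main} shows that the random sup measures $A\mapsto b_n^{-1}\max_{t\in nA}X(t)$ converge, and that there is a phase transition at $\nu=k/2$. For $\nu\ge k/2$ the limit is independently scattered. For $\nu<k/2$ the normalization $b_n$ is regularly varying with exponent $k\rho(2-\rho)<k$, and for disjoint boxes $A_j$,
$$
\Prob\Bigl(\max_{t\in nA_j}X(t)\le b_nz_j\ \text{for all }j\Bigr)\to
\exp\Bigl\{-C_\rho\,\E\Bigl(\sum_jz_j^{-1/\rho}\mu_\rho(A_j)\Bigr)^{\rho}\Bigr\},
$$
where $\mu_\rho$ is a critical Gaussian multiplicative chaos. Thus the boundary of long range dependence for the maxima is that of square summability of the extremogram, not that of summability.

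The proof requires a new result on Gaussian fields. Convergence of the maximum is known for log-correlated fields, by \cite{BDZ}, \cite{M} and \cite{DRZ}. These works assume that the covariance is within a bounded distance of the logarithm on all scales, which lets one compute the centering and compare with a branching random walk. Under \eqref{e:RV} the deviation from the logarithm may be unbounded and may oscillate, so there is no formula for the centering. For branching Brownian motion, the effect of certain regular perturbations of the variance was found by \cite{MZ} and \cite{BH}. We use log-concavity to bound exponential moments of the maximum in the optimal range without computing the centering (Theorem \ref{t:moments}). This leads to convergence in law for every slowly varying perturbation (Theorem \ref{t:gauss}).

Section \ref{s:limit} introduces the limiting random sup measures. Section \ref{s:cond} studies a Gaussian field conditioned on the location of its maximum, and Section \ref{s:moments} uses this to bound exponential moments. A Poisson approximation for the high values is in Section \ref{s:poisson}. The limit theorems, with examples, are in Section \ref{s:BR}.

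\begin{notation}
We write $|\cdot|$ for the Euclidean norm, $B(r)=\{t\in\Z^k:|t|\le r\}$, $Q=[0,1)^k$ and $a=\sqrt{2k}$. Maxima over $nA$ are taken over lattice points, and $n\ge1$ is real. The class of nonnegative Riemann integrable functions on $\R^k$ with bounded support is $\calJ$. A stationary field has range $r$ if its covariance vanishes at distances $r$ and larger. The constants $c,C>0$ may change from line to line.
\end{notation}

\section{The Limiting Random Sup Measures}\label{s:limit}

Let $\kappa$ be the convolution square of a smooth, nonnegative, radially decreasing function, scaled so that $\kappa(0)=1$ and $\kappa(x)=0$ for $|x|\ge1$. Let $(S_u(x):u\ge0,\,x\in\R^k)$ be the continuous centered Gaussian field with
$$
\E S_u(x)S_{u'}(x')=\int_0^{u\wedge u'}\kappa\bigl(e^v(x-x')\bigr)\,dv,
$$
and let $\calF_u=\sigma(S_v:v\le u)$. For each $x$ the process $S_\cdot(x)$ is a standard Brownian motion. For $u'>u$ the field $S_{u'}-S_u$ is independent of $\calF_u$ and has range $e^{-u}$.

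By \cite{DRSV}, almost surely, as $u\to\infty$,
\begin{equation}\label{e:chaos}
e^{aS_u(x)-ku}dx\to0,\qquad (au-S_u(x))e^{aS_u(x)-ku}dx\to\mu(dx)
\end{equation}
vaguely, where the \emph{critical chaos} $\mu$ is a positive Radon measure with full support. Moreover, for every $K$,
\begin{equation}\label{e:barrier}
\sup_{u\ge0}\sup_{|x|\le K}\bigl(S_u(x)-au\bigr)<\infty\quad\text{a.s.}
\end{equation}
A fixed Lebesgue null set is a.s.\ $\mu$-null, because the density $(z+au-S_u)e^{aS_u-ku}$, killed when its first factor hits zero, has mean $z$. By \cite{A},
\begin{equation}\label{e:acosta}
\E\max_{|x|\le1/2}S_u(x)\ge au-C\log u,\qquad u\ge2.
\end{equation}
The standard entropy bound gives $\E\sup_{|x|\le K}|\nabla S_s(x)|\le C_Ke^s\sqrt s$. Hence the oscillation $\omega_s$ of $S_s$ over distances at most $2e^{-s}/s$, within any fixed bounded set, satisfies $\E\omega_s\le Cs^{-1/2}$.

To account for the large scales, let $S^-$ be an independent smooth centered Gaussian field with stationary increments, $S^-(0)=0$ and variogram $2\Psi$, where
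$$
\Psi(x)=\int_{-\infty}^0\bigl(1-\kappa(e^vx)\bigr)\,dv .
$$

\begin{definition}
For $0<\rho<1$ let $\mu_\rho(dx)=e^{aS^-(x)-2k\rho\Psi(x)}\mu(dx)$. For $f\in\calJ$ put
$$
\ell_\rho(f)=\frac{\E\bigl(\int f^{1/\rho}\,d\mu_\rho\bigr)^\rho}{\E\,\mu_\rho(Q)^\rho}\quad(0<\rho<1),
\qquad \ell_\rho(f)=\int f(x)\,dx\quad(\rho\ge1).
$$
We denote by $\eta_\rho$ the random sup measure such that, for bounded boxes $A_1,\dots,A_m$,
$$
\Prob\bigl(\eta_\rho(A_j)\le z_j,\ j\le m\bigr)=\exp\Bigl\{-\ell_\rho\Bigl(\max_jz_j^{-1}\1_{A_j}\Bigr)\Bigr\}.
$$
\end{definition}

Finiteness of these moments will follow from the proof of Theorem \ref{t:main}. For $\rho\ge1$, $\eta_\rho$ is the independently scattered Fr\'echet sup measure. For $\rho<1$ it has the following representation. Take independent copies $\mu^{(i)}$ of $\mu_\rho$ and, given these, independent Poisson processes $(x_{ij},\zeta_{ij})_j$ with intensities $\mu^{(i)}(dx)\zeta^{-2}d\zeta$. Then, with $(U_i)$ as in \eqref{e:BR},
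$$
\eta_\rho(A)=\frac{\sup\{U_i\zeta_{ij}^{\rho}:x_{ij}\in A\}}{\Gamma(1-\rho)\,\E\,\mu_\rho(Q)^\rho}.
$$
Each $U_i$ generates one extremal cluster, and every cluster is dense in $\R^k$.

\section{Conditioning on the location of the maximum}\label{s:cond}

In Sections \ref{s:cond}--\ref{s:poisson} we assume that, for a slowly varying $L_1$,
\begin{equation}\label{e:Pi}
\gamma(t)=2\log|t|+\log L_1(|t|)+o(1),\qquad|t|\to\infty.
\end{equation}
By Karamata's representation, $\gamma(t)=g(|t|)+o(1)$ for a smooth increasing function $g$ on $[1,\infty)$ with $rg'(r)\to2$. With $g(r)=g(1)$ for $r<1$, the difference $\gamma(t)-g(|t|)$ is bounded on $\Z^k$. Also $\gamma(t)>0$ for $t\ne0$, since otherwise $\gamma$ would vanish on all multiples of $t$.

Let $\Sigma(t,t')=(\gamma(t)+\gamma(t')-\gamma(t-t'))/2$ be the covariance of $W$. There are $r_0\ge2$ and $c_0>0$ such that
\begin{equation}\label{e:poscov}
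\Sigma(t,t')\ge c_0\log\bigl(2+|t|\wedge|t'|\bigr)\quad\text{if }t,t'\ne0,\ |t|\vee|t'|\ge r_0.
\end{equation}
Indeed, for $|t'|\le|t|$ we have $\Sigma(t,t')\ge\gamma(t')/2-C$, which suffices for large $|t'|$. For each of the finitely many remaining $t'$, $\Sigma(t,t')\to\gamma(t')/2>0$ as $|t|\to\infty$.

Let $D=(D(t))_{t\in V}$ be a nondegenerate centered Gaussian vector and let $\alpha\in\R^V$. Put $\pi(\alpha)=\Prob(D\le\alpha)$, and let $\Prob^*,\E^*$ refer to conditioning on $D\le\alpha$. Define the \emph{pressure} and the \emph{depth} by
$$
\lambda_t=\frac{\partial\log\pi(\alpha)}{\partial\alpha(t)}\ge0,\qquad
\lambda(A)=\sum_{t\in A}\lambda_t,\qquad d(t)=\alpha(t)-\E^*D(t).
$$
Gaussian integration by parts gives
\begin{equation}\label{e:depth}
d(t)=\alpha(t)+\sum_{t'\in V}\lambda_{t'}\Cov\bigl(D(t),D(t')\bigr).
\end{equation}
So pressure pushes the field down. The next lemma says that, in return, a deep region carries little pressure.

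\begin{lemma}\label{l:key}
For every nonempty $A\subset V$,
$$
\lambda(A)\Bigl(\min_Ad-\E\max_AD\Bigr)\le1 .
$$
\end{lemma}

\begin{proof}
The function $\pi$ is log-concave by \cite{P}, so $\pi(\alpha-x\1_A)\le\pi(\alpha)e^{-x\lambda(A)}$ for $x\ge0$. In other words, $\Prob^*(\min_A(\alpha-D)\ge x)\le e^{-x\lambda(A)}$, and therefore $\lambda(A)\E^*\min_A(\alpha-D)\le1$.

By Theorem 1.1 of \cite{H}, if a law has a log-concave density with respect to a centered Gaussian law, then, once centered, it is dominated by that Gaussian law in the convex order. Hence
$$
\E^*\min_A(\alpha-D)\ge\min_Ad-\E^*\max_A(D-\E^*D)\ge\min_Ad-\E\max_AD.\qedhere
$$
\end{proof}

Let $G$ be a centered Gaussian vector indexed by a finite set $U\subset\Z^k$, and write $\gamma_G(t,t')=\E(G(t)-G(t'))^2$. We call $G$ \emph{admissible} if $|\gamma_G(t,t')-\gamma(t-t')|<\vep_0$ on $U\times U$. Here $\vep_0>0$ is a small constant, depending only on $\gamma$, that is fixed in the next proof. Whenever we use pressures we may assume that $G$ is nondegenerate, by adding independent noise of arbitrarily small variance.

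\begin{lemma}\label{l:total}
Let $G$ be admissible, $o\in U$, $V=(U-o)\setminus\{0\}$ and $D(t)=G(o+t)-G(o)$. If $\alpha\ge-K$, then $\lambda(V)\le C_K$, where $C_K$ depends only on $K$ and $\gamma$.
\end{lemma}

\begin{proof}
The covariance of $D$ is within $3\vep_0/2$ of $\Sigma$. For small $\vep_0$ it therefore satisfies \eqref{e:poscov} with $c_0/2$ in place of $c_0$.

Let $A_0=\{t\in V:|t|<r_0\}$. Lemma \ref{l:key} for a single point gives $\lambda_td(t)\le1$. Sum this over $A_0$, use \eqref{e:depth}, and drop the nonnegative terms with $t'\notin A_0$:
$$
\Var\Bigl(\sum_{t\in A_0}\lambda_tD(t)\Bigr)\le(2r_0+1)^k+K\lambda(A_0).
$$
Fix $t_0$ with $|t_0|\ge r_0$. By \eqref{e:poscov}, the covariance of $\sum_{A_0}\lambda_tW(t)$ with $W(t_0)$ is at least $c\lambda(A_0)$, so the variance of this sum is at least $c_1\lambda(A_0)^2$. For $\vep_0\le c_1/3$ the left side above is then at least $c_1\lambda(A_0)^2/2$. This bounds $\lambda(A_0)$.

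For $i\ge1$ let $A_i=\{t\in V:r_0^{2^{i-1}}\le|t|<r_0^{2^i}\}$ and $\Lambda_i=\sum_{j\ge i}\lambda(A_j)$. By \eqref{e:poscov} and \eqref{e:depth}, $d\ge c2^i\Lambda_i-K$ on $A_i$. On $A_i$ the variances and the logarithm of the number of points are $O(2^i)$, so $\E\max_{A_i}D\le C2^i$. By Lemma \ref{l:key} there is $C_K'$ such that $\lambda(A_i)\le2^{-i}$ whenever $\Lambda_i\ge C'_K$. Considering the first $i$ with $\Lambda_i<C_K'$, we get $\Lambda_1\le C_K'+1$.
\end{proof}

For $q>0$ and $w:U\to\R$ define
$$
\calW_q(G,w)=\E\max_{t\in U}\exp\bigl\{qG(t)-q^2\Var G(t)/2+qw(t)\bigr\},
$$
and let $\calW_q(G)=\calW_q(G,0)$; this is the Wills functional of \cite{V}. Splitting according to the location of the maximum and tilting the measure, as in \cite{DiM}, gives
\begin{equation}\label{e:tilt}
\begin{gathered}
\calW_q(G,w)=\sum_{o\in U}e^{qw(o)}\pi_o,\\
\pi_o=\Prob\bigl(G(t)-G(o)\le q\gamma_G(o,t)/2+w(o)-w(t)\ \text{for all }t\ne o\bigr).
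\end{gathered}
\end{equation}
In particular, $\calW_q$ depends on $G$ only through $\gamma_G$. By Jensen's inequality it does not decrease when an independent centered Gaussian vector is added to $G$.

\begin{proposition}\label{p:compare}
Let $G_0,G_1$ be admissible vectors on $U$ with $|\gamma_{G_0}-\gamma_{G_1}|\le\vep$, and let $|w|\le K$. Then
$$
|\log\calW_q(G_0,w)-\log\calW_q(G_1,w)|\le C_Kq\vep,\qquad|\E\max G_0-\E\max G_1|\le C\vep.
$$
\end{proposition}

\begin{proof}
Take $G_0,G_1$ independent. The vectors $G_\theta=\sqrt{1-\theta}\,G_0+\sqrt\theta\,G_1$ are admissible. Write $\calW=\calW_q(G_\theta,w)$ and $\partial_t=\partial/\partial w(t)$, let $\Sigma_\theta$ be the covariance of $G_\theta$, and let a dot denote $d/d\theta$. The Gaussian interpolation formula and the identity $\sum_t\partial_t\calW=q\calW$ give
$$
\dot\calW=\frac12\sum_{o,t}\dot\Sigma_\theta(o,t)\partial_o\partial_t\calW-\frac q2\sum_o\dot\Sigma_\theta(o,o)\partial_o\calW
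=-\frac14\sum_{o\ne t}\dot\gamma_{G_\theta}(o,t)\,\partial_o\partial_t\calW .
$$
Now $\partial_o\calW=qe^{qw(o)}\pi_o$. For $t\ne o$, $-\partial_t\pi_o/\pi_o$ is the pressure of the constraint at $t$ in \eqref{e:tilt}. Lemma \ref{l:total} therefore yields $|\dot\calW|\le C_Kq\vep\calW$, which is the first claim. For the second, take $w=0$, divide by $q$ and let $q\downarrow0$.
\end{proof}

\section{Exponential moments of the maximum}\label{s:moments}

We first replace $W$ by a field whose large scales are those of Section \ref{s:limit}. The small scales remain unknown.

\begin{lemma}\label{l:surrogate}
There are $T_n\to\infty$ and stationary centered Gaussian fields $Z_n$ on $\Z^k$ of range $ne^{-T_n/2}$, independent of $S$ and $S^-$, such that the variogram $\tilde\gamma_n$ of
$$
\widetilde W_n(t)=S^-(t/n)+S_{T_n}(t/n)+Z_n(t)
$$
satisfies $\sup_{|t|\le T_nn}|\tilde\gamma_n(t)-\gamma(t)|\to0$.
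\end{lemma}

\begin{proof}
Since $\gamma(t)=o(|t|^2)$, we can write $\gamma(t)=2\int(1-\cos\langle t,\xi\rangle)\Pi(d\xi)$ with a symmetric measure $\Pi$ on $[-\pi,\pi]^k\setminus\{0\}$. Let $\Pi_r$ be its image under $\xi\mapsto r\xi$. Let $\Pi_\infty$ be the multiple of $|\xi|^{-k}d\xi$ that gives mass $\log2$ to $\{1<|\xi|\le2\}$.

Denote by $\vartheta(\xi)$ the mass that the spectral measure of $\kappa$ gives to $\{\xi':|\xi'|>|\xi|\}$, and put $\Upsilon(x)=\int_0^\infty\kappa(e^vx)dv$. Changes of variables show that $\Upsilon$ has spectral measure $(1-\vartheta)\Pi_\infty$ and that, for a unit vector $e_1$,
$$
\Psi(x)=\int(1-\cos\langle x,\xi\rangle)\vartheta(\xi)\Pi_\infty(d\xi),\qquad\Upsilon(x)=\Psi(x)-\log|x|-\Psi(e_1).
$$

Let $\varphi$ be an even Schwartz function whose Fourier transform $\hat\varphi$ has compact support. By Poisson summation, $r^{-k}\sum_t\varphi(t/r)\cos\langle t,\xi\rangle=\hat\varphi(r\xi)$ on $[-\pi,\pi]^k$ for large $r$. If $\hat\varphi$ vanishes near the origin, then
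$$
\int\hat\varphi\,d\Pi_r=-\frac1{2r^k}\sum_t\varphi(t/r)\bigl(\gamma(t)-g(r)\bigr)\to-\int\varphi(x)\log|x|\,dx=\int\hat\varphi\,d\Pi_\infty .
$$
Thus $\Pi_r\to\Pi_\infty$ vaguely on $\R^k\setminus\{0\}$, and the $\Pi$-masses of all dyadic annuli are bounded. The convergence therefore extends to continuous integrands that are $O(|\xi|\wedge|\xi|^{-1})$.

Split $\gamma(t)/2=\Psi_r(t/r)+\Upsilon_r(0)-\Upsilon_r(t)$, where
\begin{align*}
\Psi_r(x)&=\int(1-\cos\langle x,\xi\rangle)\vartheta(\xi)\Pi_r(d\xi),\\
\Upsilon_r(t)&=\int\cos\langle t,\xi\rangle\,(1-\vartheta(r\xi))\Pi(d\xi).
\end{align*}
We have $\Psi_r(x)\le C|x|^2$ and, by equicontinuity, $\Psi_r\to\Psi$ locally uniformly. With $\epsilon_r=\Upsilon_r(0)-g(r)/2+\Psi(e_1)$, it follows from \eqref{e:Pi} that
$$
\Upsilon_r(t)=\epsilon_r+\Upsilon(t/r)+o(1)
$$
uniformly for $|t|/r$ in compact subsets of $(0,\infty)$. For all $t$,
$$
|\Upsilon_r(t)-\epsilon_r|\le C\bigl(1+|\log((|t|\vee1)/r)|+|t|^2/r^2\bigr).
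$$
Now take $\varphi$ with $\hat\varphi(0)=1$. The sum $r^{-k}\sum_t\varphi(t/r)\Upsilon_r(t)$ equals $\epsilon_r+\int\varphi\Upsilon+o(1)$. It also equals $\int\hat\varphi(1-\vartheta)d\Pi_r$, which tends to $\int\varphi\Upsilon$. Hence $\epsilon_r\to0$.

Fix $T$ and put $r=ne^{-T}$. The field $(S^-+S_T)(t/n)$ has variogram $2\Psi(t/r)$. Add to it an independent stationary field with covariance $\Upsilon_r(t)\kappa(e^{-T/2}t/r)$, which has range $ne^{-T/2}$. The variogram of the sum exceeds $\gamma(t)$ by
$$
2\bigl(\Psi(t/r)-\Psi_r(t/r)\bigr)+2\Upsilon_r(t)\bigl(1-\kappa(e^{-T/2}t/r)\bigr).
$$
As $n\to\infty$, the first term tends to zero uniformly on $|t|\le Tn$. So does the second on $r\le|t|\le Tn$, because $\Upsilon(x)=0$ for $|x|\ge1$. For $0<|t|\le r$ the second term is bounded by $C(1+\log(r/|t|))e^{-T/2}|t|/r\le Ce^{-T/2}$. It remains to let $T=T_n\to\infty$ slowly enough.
\end{proof}

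For $0\le s<T_n/2$ define
$$
Y_{n,s}(t)=(S_{T_n}-S_s)(t/n)+Z_n(t),\qquad Y_n=Y_{n,0}.
$$
The field $Y_{n,s}$ is stationary, has range $ne^{-s}$ and is independent of $\calF_s$. Its variance is $\sigma_n^2-s$, where $\sigma_n^2=\Var Y_n(0)$. Evaluating $\tilde\gamma_n$ at $\lceil n\rceil e_1$ gives
\begin{equation}\label{e:sigma}
\sigma_n^2=g(n)/2-\Psi(e_1)+o(1)\sim\log n .
\end{equation}
We also put
$$
m(r)=\E\max_{B(r)}W,\qquad r_{n,s}=ne^{-s}/s\quad(s\ge2).
$$
By Proposition \ref{p:compare}, $m(n)=\E\max_{B(n)}Y_n+O(1)$. In particular, the union bound gives $m(n)\le(a+o(1))\log n$.

\begin{lemma}\label{l:speed}
For $s\ge2$ we have $\liminf_n\bigl(m(n)-m(r_{n,s})\bigr)\ge as-C\log s$. For every $\vep>0$,
\begin{equation}\label{e:speed}
m(r)-m(r')\ge(a-\vep)\log(r/r')-C_\vep,\qquad1\le r'\le r.
\end{equation}
In particular, $m(n)\sim a\log n$.
\end{lemma}

\begin{proof}
Let $x^*$ maximize $S_s$ over $|x|\le1/2$, and let $t^*$ be a lattice point nearest to $nx^*$. Evaluate $\widetilde W_n$ at the maximizer of $Y_{n,s}$ over $t^*+B(r_{n,s})$. By independence, stationarity and \eqref{e:acosta},
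$$
\E\max_{B(n)}\widetilde W_n\ge as-C\log s-\E\omega_s+\E\max_{B(r_{n,s})}Y_{n,s}.
$$
The last term is at least $\E\max_{B(r_{n,s})}\widetilde W_n-C$. Proposition \ref{p:compare} now gives the first claim. For \eqref{e:speed}, fix a large $s$, iterate the first claim, and use the monotonicity of $m$.
\end{proof}

The following theorem is the main estimate of the paper. The idea is that, if the tilted maximum were far above $m(r)$, then by Lemma \ref{l:key} the largest scales would carry almost no pressure. Without pressure the depth grows linearly as one moves to smaller scales, so these carry almost no pressure either. This is impossible at the lattice scale.

\begin{theorem}\label{t:moments}
For $0<q<a$ and $r\ge1$,
$$
\log\calW_q\bigl(W|_{B(r)}\bigr)\le qm(r)-q^2g(r)/4+C_q .
$$
\end{theorem}

\begin{proof}
Fix $q_0<a$, and let $0\le q\le q_0$ and $o\in B(r)$. Consider the pressures of $D=W$ on $V=(B(r)-o)\setminus\{0\}$ at the levels $\alpha=q\gamma/2$. By \eqref{e:tilt}, the derivative of $\log\calW_q$ in $q$ is a weighted average over $o$ of $\frac12\sum_t\lambda_t\gamma(t)$. Since $\calW_0=1$, it is enough to prove that
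$$
\Delta:=\frac12\sum_{t\in V}\lambda_t\gamma(t)+\frac q2g(r)-m(r)
$$
is bounded above, uniformly in $q\le q_0$, $r$ and $o$.

Let $\Lambda$ be the bound on $\lambda(V)$ from Lemma \ref{l:total}. Choose $\vep,\delta>0$ so that
\begin{equation}\label{e:choice}
(1+\vep)\bigl[(q_0+\vep)(1+\delta)+\Lambda\delta\bigr]\le a-2\vep .
\end{equation}
Put $u(t)=\log(2r/|t|)\ge0$. By \eqref{e:depth},
\begin{align*}
m(r)+\Delta-d(t)&=\frac q2\bigl(g(r)-\gamma(t)\bigr)+\frac12\sum_{t'}\lambda_{t'}\bigl(\gamma(t-t')-\gamma(t)\bigr)\\
&\le(1+\vep)\Bigl[qu(t)+\sum_{t'}\lambda_{t'}\bigl(u(t)-u(t')\bigr)_+\Bigr]+C .
\end{align*}
Here we used $|t-t'|\le2(|t|\vee|t'|)$, $\lambda(V)\le\Lambda$, and the bound $g(r_1)-g(r_2)\le2(1+\vep)\log(r_1/r_2)+C$ for $r_1\ge r_2$.

Let $u_0=0$, $u_i=(1+\delta)^{i-1}$ for $i\ge1$, and $A_i=\{t\in V:u_i\le u(t)<u_{i+1}\}$. Suppose that $A_i\ne\emptyset$ and that $\sum_{j<i}\lambda(A_j)\le\vep$. The last display and \eqref{e:choice} give
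$$
\min_{A_i}d\ge m(r)+\Delta-(a-2\vep)u_i-C .
$$
The set $A_i$ lies both in $B(r)-o$ and in $B(2re^{-u_i})$. So \eqref{e:speed} gives $\E\max_{A_i}D\le m(r)-(a-\vep)u_i+C$. Consequently
\begin{equation}\label{e:induct}
\min_{A_i}d-\E\max_{A_i}D\ge\Delta-C_1+\vep u_i ,
\end{equation}
with $C_1$ independent of $i,q,r$ and $o$.

Choose $\Delta_0>C_1$ such that $\sum_{i\ge0}(\Delta_0-C_1+\vep u_i)^{-1}\le\vep$, and suppose that $\Delta\ge\Delta_0$. By Lemma \ref{l:key} and induction, $\lambda(A_i)\le(\Delta_0-C_1+\vep u_i)^{-1}$ for every $i$, and \eqref{e:induct} holds for every nonempty $A_i$. The set $V$ contains a point $t$ with $|t|=1$, and \eqref{e:induct} gives $d(t)\ge\Delta-C_1$. On the other hand, $\Sigma(t,\cdot)$ is bounded for such $t$, so $d(t)\le C$ by \eqref{e:depth}. Hence $\Delta\le\max(\Delta_0,C_1+C)$.
\end{proof}

\begin{corollary}\label{c:moments}
Let $0<q<a$. The variables $\max_{B(n)}Y_n-m(n)$ are tight, and their exponential moments of order $q$ are bounded. Moreover, for $s\ge2$,
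\begin{equation}\label{e:fine}
\limsup_{n\to\infty}\E\exp\Bigl\{q\Bigl(\max_{B(r_{n,s})}Y_{n,s}-m(n)\Bigr)\Bigr\}\le C_qs^Ce^{-qas}.
\end{equation}
\end{corollary}

\begin{proof}
For $r\le n$, Jensen's inequality, Proposition \ref{p:compare} and Theorem \ref{t:moments} give
$$
\E\exp\Bigl\{q\max_{B(r)}Y_{n,s}\Bigr\}\le C_q\exp\Bigl\{qm(r)+\frac{q^2}2\bigl(\sigma_n^2-s-g(r)/2\bigr)\Bigr\}.
$$
For $r=n$ and $s=0$, \eqref{e:sigma} gives the bound on exponential moments. Tightness follows because the means are bounded. For $r=r_{n,s}$ we have $\sigma_n^2-s-g(r)/2\to\log s-\Psi(e_1)$, and Lemma \ref{l:speed} gives \eqref{e:fine}.
\end{proof}

\section{Poisson approximation}\label{s:poisson}

We use a barrier and a truncated second moment, as in \cite{Ai} and \cite{BDZ}. Those works rely on precise asymptotics for the tail of the maximum, which are not available here. The next lemma shows that monotonicity and subexponential growth are enough.

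Under $\Prob_z$, let $R$ be a standard Brownian motion started at $z>0$, and let $\tau$ be its hitting time of zero. The killed transition density is
$$
p_v(z,z')=\sqrt{2/(\pi v)}\,e^{-(z^2+z'^2)/2v}\sinh(zz'/v).
$$

\begin{lemma}\label{l:BM}
For large integers $s$ let $F_s:\R\to[0,\infty)$ be nondecreasing. Assume that $F_s(z)\le C_\vep s^Ce^{\vep z}$ for $z\ge0$ and every $\vep>0$. Put
$$
h_s(u,z,w)=\E_z\bigl[F_s(R_{s-u}+w);\,\tau>s-u\bigr],
$$
and suppose that $h_s(0,z_*,-z_*)=c_*z_*$ for all $s$, with constants $z_*,c_*>0$. Then, for each $w\in\R$:
\begin{enumerate}
\item[(i)] $h_s(u,z,w)\to c_*z$ as $s\to\infty$, for fixed $u$, locally uniformly in $z>0$;
\item[(ii)] $h_s(u,z,w)\le Cu^{3/2}e^{z/2}$ for $1\le u\le s$ and $0<z\le u$;
\item[(iii)] if $\mathcal G_{u_0}$ is the event that $u^{1/8}\le R_u\le u$ for all integers $u\in[u_0,s]$, then for each $z>0$,
$$
\lim_{u_0\to\infty}\limsup_{s\to\infty}\E_z\bigl[F_s(R_s+w);\,\tau>s,\ \mathcal G_{u_0}^c\bigr]=0 .
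$$
\end{enumerate}
\end{lemma}

\begin{proof}
The ratio $p_v(z_2,z')/p_v(z_1,z')$ increases in $z'$ when $z_2>z_1$. Hence $\E_z[F_s(R_v+w)\mid\tau>v]$ is nondecreasing in $z$, and so is $h_s$.

(i) We compare the integrals of $F_s(z')$ against $p_{s-u}(z,z'-w)$ and against $p_s(z_*,z'+z_*)$. On $s^{1/4}\le z'\le\delta s$ the ratio of these kernels is $(z/z_*)(1+O(\delta)+o(1))$. The range $z'>\delta s$ contributes $o(1)$ to both integrals, by the growth bound. By monotonicity,
$$
F_s(s^{1/4})\le\frac{c_*z_*}{\Prob_{z_*}(R_s\ge s^{1/4}+z_*,\ \tau>s)}\le Cs^{1/2}.
$$
Both kernels give mass $O(s^{-1})$ to $z'<s^{1/4}$, so this range also contributes $o(1)$. Letting $\delta\downarrow0$ gives pointwise convergence, and monotonicity makes it locally uniform.

(ii) By (i) and the Markov property,
$$
C\ge h_s(0,1,w)\ge h_s(u,z,w)\,\Prob_1(R_u\ge z,\ \tau>u).
$$
For $z\le u$ the last probability is at least $cu^{-3/2}e^{-z/2}$.

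(iii) Given $\tau>s$, the conditional mean of $F_s(R_s+w)$ given $R_u$ is nondecreasing in $R_u$. By Chebyshev's association inequality, the event $\{R_u<u^{1/8}\}$ contributes at most
$$
h_s(0,z,w)\,\Prob_z(R_u<u^{1/8}\mid\tau>s)\le Cu^{-9/8}\sqrt{s/(s-u+1)} .
$$
The sum over $u\in[u_0,s]$ is $O(u_0^{-1/8})$. The event $\{R_s>s/2\}$ contributes $o(1)$, by the growth bound. Finally, given $\tau>s$ and $R_s=z'\le s/2$, the path is a three-dimensional Bessel bridge. It is therefore bounded by $z+u/2$ plus the modulus of a standard three-dimensional Brownian bridge, and $R_u>u$ has conditional probability at most $Ce^{-cu}$.
\end{proof}

\begin{theorem}\label{t:poisson}
There are constants $c_n=m(n)+O(1)$ such that, for every $f\in\calJ$,
$$
\Prob\bigl(f(t/n)e^{a(Y_n(t)-c_n)}\le1\ \text{for all }t\in\Z^k\bigr)\to\E e^{-\int f\,d\mu}.
$$
\end{theorem}

\begin{proof}
The function $\Phi_0(y)=\E\exp\{-e^{-ay}\mu(Q)\}$ is a continuous, strictly increasing distribution function. Define $c_n$ by $\Prob(\max_{nQ}Y_n\le c_n)=\Phi_0(0)$. It suffices to prove both claims along a further subsequence of an arbitrary subsequence. By monotonicity we may assume that $f$ is a step function.

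\emph{Step 1: blocks.} Let $s$ be a large integer, $l=\lfloor r_{n,s}/\sqrt k\rfloor$ and $l'=\lceil l(1+1/s)\rceil$. The blocks are the lattice cubes $I=t_I+[0,l)^k$, with $t_I$ in a translate of $l'\Z^k$. Put
$$
x_I=t_I/n,\qquad M_I=\max_IY_{n,s},\qquad v_s=\lim_n(l'/n)^k\asymp(e^{-s}/s)^k .
$$
Averaging over translates shows that, for any given random lattice point, some translate leaves that point outside the blocks with probability at most $2k/s$. All estimates below are uniform in the translate.

Pass to a subsequence along which $\Prob(M_I>m(n)+y)$ converges vaguely to a function $H_s(y)$, for every $s$. By \eqref{e:fine},
\begin{equation}\label{e:Hup}
H_s(y)\le C_qs^Ce^{-q(y+as)},\qquad0<q<a.
\end{equation}
The density of $M_I$ at $x$ is the $N(0,\sigma_n^2-s)$ density multiplied by
$$
\sum_{o\in I}\Prob\bigl(Y_{n,s}\le x\text{ on }I\mid Y_{n,s}(o)=x\bigr).
$$
Since the variance is constant, this sum is nondecreasing in $x$, an observation due to \cite{Y}. So for $y<y'$ and $h>0$, the probability that $M_I-m(n)\in(y+h,y'+h]$ is at least
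$$
\exp\Bigl\{-\frac{h(m(n)+y'+h)}{\sigma_n^2-s}\Bigr\}\,\Prob\bigl(M_I-m(n)\in(y,y']\bigr).
$$
Recall that $m(n)/\sigma_n^2\to a$. Letting $n\to\infty$ and then $y'\to\infty$, we conclude that $e^{ay}H_s(y)$ is nondecreasing. In particular, $H_s$ is continuous and the convergence to it is pointwise.

\emph{Step 2: normalization.} For $z_0>0$ put $R_u(x)=z_0+au-S_u(x)$, and let $\tau(x)$ be the first zero of $R_\cdot(x)$. Let $\Omega(z_0)$ be the event that $\tau=\infty$ throughout a fixed large ball. By \eqref{e:barrier}, $\Prob(\Omega(z_0))\to1$ as $z_0\to\infty$.

Fix $z_0=z_*$ with $\Prob(\Omega(z_*))\ge0.9$. By Corollary \ref{c:moments} there is $y_*$ such that $\max_{B(n)}Y_n>m(n)+y_*+1$ with probability at least $0.9$. For large $s$ and a suitable translate, with probability at least $0.8$ the maximizer lies in a block and $\omega_s\le1$. So with probability at least $0.6$ one of $O(1/v_s)$ blocks has $M_I+S_s(x_I)>m(n)+y_*$ and $\tau(x_I)>s$. Hence the function
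$$
N_s(y)=v_s^{-1}\E\bigl[H_s(y-S_s(0));\,\tau(0)>s\bigr]
$$
satisfies $N_s(y_*)\ge c_*z_*$, with $c_*>0$ independent of $s$. It is continuous and vanishes at $+\infty$, so we can choose $y_s\ge y_*$ with $N_s(y_s)=c_*z_*$. Define
$$
F_s(z)=v_s^{-1}e^{az-ks}H_s(z+y_s-as).
$$
For any $z_0$ and $y$ we have
\begin{equation}\label{e:girs}
H_s\bigl(y_s+y-S_s(x)\bigr)=v_se^{-ay}\,e^{aS_s(x)-ks}F_s\bigl(R_s(x)+y-z_0\bigr).
\end{equation}
Under the tilt $e^{aS_s(x)-ks}$, the process $R_\cdot(x)$ is a Brownian motion started at $z_0$. Together with Step 1, this shows that $(F_s)$ satisfies the assumptions of Lemma \ref{l:BM}.

\emph{Step 3: counting the high blocks.} Fix $z_0$ and $\delta>0$. Let $f_I=e^{-ay_I}$ denote either $e^{a\delta}\max_{t\in I}f(t/n)$ or $e^{-a\delta}\min_{t\in I}f(t/n)$, and discard the blocks with $f_I=0$. Let $J_I$ be the indicator of the event
$$
M_I+S_s(x_I)>m(n)+y_s+y_I,\qquad\tau(x_I)>s .
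$$
For an integer $u_0<s$, let $J_I'$ be $J_I$ times the indicator that $R_\cdot(x_I)$ satisfies $\mathcal G_{u_0}$. By \eqref{e:girs}, for $u\le s$,
\begin{equation}\label{e:condmean}
\E[J_I\mid\calF_u]=v_sf_I\1(\tau(x_I)>u)\,e^{aS_u(x_I)-ku}\,h_s\bigl(u,R_u(x_I),y_I-z_0\bigr)+o(1),
\end{equation}
where $o(1)$ tends to zero in $L^1$ as $n\to\infty$. The number of blocks is $O(1/v_s)$, which is bounded in $n$. From now on we let $n\to\infty$, then $s\to\infty$, and then $u_0\to\infty$. By Lemma \ref{l:BM}(i) and (iii), $\sum_I\E J_I$ stays bounded and $\sum_I\E(J_I-J'_I)\to0$.

Given $\calF_u$, families of blocks at distance more than $ne^{-u}$ from each other have independent indicators. Call $I$ and $I'$ neighbours if their distance is at most $ne^{-u_0}$. Theorem 1 of \cite{AGG}, applied conditionally on $\calF_{u_0}$, gives
$$
\Bigl|\Prob\Bigl(\sum_IJ'_I=0\Bigr)-\E\exp\Bigl\{-\sum_I\E[J_I'\mid\calF_{u_0}]\Bigr\}\Bigr|\le\beta_1+\beta_2 ,
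$$
where, with sums over neighbours,
$$
\beta_1=\sum_{I,I'}\E\bigl[\E[J'_I\mid\calF_{u_0}]\,\E[J'_{I'}\mid\calF_{u_0}]\bigr],\qquad
\beta_2=\sum_{I\ne I'}\E J'_IJ'_{I'} .
$$

Note that $e^{aS_u-ku}=e^{az_0+ku-aR_u}$. By \eqref{e:condmean} and Lemma \ref{l:BM}(ii), for integers $u\in[u_0,s]$,
$$
\E[J'_{I'}\mid\calF_u]\le Cv_se^{ku}\vep_u+o(1),\qquad\vep_u=u^{3/2}e^{-(a-1/2)u^{1/8}} .
$$
There are $O(e^{-ku}/v_s)$ blocks within distance $ne^{1-u}$ of a given one. Therefore $\beta_1\le C\vep_{u_0}+o(1)$. In the same way, conditioning on $\calF_u$, the pairs at distance in $(ne^{-u},ne^{1-u}]$ contribute at most $C\vep_u+o(1)$ to $\beta_2$, for $u_0<u\le s$. The series $\sum\vep_u$ converges, because $a\ge\sqrt2$.

It remains to bound the pairs $I\ne I'$ at distance at most $ne^{-s}$. There are $O(s^{2k}e^{ks})$ of them. Put $q=3a/4$ and $s'=s+3\log s$, and write
$$
Y_{n,s}=(S_{s'}-S_s)(\cdot/n)+Y_{n,s'} .
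$$
The gap between two blocks exceeds $ne^{-s'}$, so the maxima of $Y_{n,s'}$ over $I$ and $I'$ are independent. By Jensen's inequality each of them satisfies \eqref{e:fine}. The maximum of the first summand over a block has mean $O(\log s)$, and that summand has variance $3\log s$. By Gaussian concentration, the exponential moment of order $2q$ of this maximum is at most $s^C$. Hence
$$
\limsup_n\E e^{q(M_I+M_{I'}-2m(n))}\le s^Ce^{-2qas}.
$$
Since $y_s\ge y_*$, Markov's inequality given $\calF_s$ yields, for large $n$,
$$
\E J'_IJ'_{I'}\le s^C\,\E\bigl[e^{-2qR_s(0)};\,R_s(0)\ge s^{1/8}\bigr]\le s^Ce^{-as^{1/8}/2}e^{-ks}.
$$
So these pairs are negligible, and $\beta_1+\beta_2\to0$.

Finally, on $\Omega(z_0)$, \eqref{e:condmean} and Lemma \ref{l:BM}(i) show that $\sum_I\E[J_I\mid\calF_{u_0}]$ is asymptotically a Riemann sum for
$$
c_*e^{\pm a\delta}\int f(x)\bigl(z_0+au_0-S_{u_0}(x)\bigr)e^{aS_{u_0}(x)-ku_0}\,dx .
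$$
By \eqref{e:chaos} this tends to $c_*e^{\pm a\delta}\int f\,d\mu$ as $u_0\to\infty$. We have proved that
\begin{equation}\label{e:void}
\limsup_s\limsup_n\Bigl|\Prob\Bigl(\sum_IJ_I=0\Bigr)-\E e^{-c_*e^{\pm a\delta}\int f\,d\mu}\Bigr|\le\Prob(\Omega(z_0)^c).
\end{equation}

\emph{Step 4: conclusion.} Let $\mathcal E$ be the event that $f(t/n)e^{a(Y_n(t)-m(n)-y_s)}\le1$ for all $t$. Choose the translate adapted to the maximizer of this expression, and work on the event $\{\omega_s\le\delta\}$. With the lower choice of $f_I$, the event $\mathcal E$ implies $\sum J_I=0$. With the upper choice, $\sum J_I=0$ implies $\mathcal E$, unless $\Omega(z_0)$ fails or the maximizer lies outside the blocks. Letting $z_0\to\infty$ and $\delta\downarrow0$ in \eqref{e:void}, we obtain
$$
\lim_s\limsup_n\bigl|\Prob(\mathcal E)-\E e^{-c_*\int f\,d\mu}\bigr|=0 .
$$
For the multiples of $\1_Q$ this says that
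$$
\lim_s\limsup_n|c_n-m(n)-y_s-a^{-1}\log c_*|=0 .
$$
Both claims of the theorem follow from the last two displays.
\end{proof}

\section{Brown-Resnick Random Fields}\label{s:BR}

We return to the field \eqref{e:BR} with an arbitrary $\nu>0$. For $f\in\calJ$ let
$$
\ell_n(f)=\E\max_{t\in\Z^k}f(t/n)e^{W(t)-\gamma(t)/2},\qquad b_n=\ell_n(\1_Q).
$$
Then $\Prob(\max_tf(t/n)X(t)\le z)=e^{-\ell_n(f)/z}$ for $z>0$.

\begin{theorem}\label{t:main}
Assume \eqref{e:RV}, and let $\rho=\sqrt{2\nu/k}$. Then $\ell_n(f)/b_n\to\ell_\rho(f)$ for every $f\in\calJ$. In particular, for any bounded boxes $A_1,\dots,A_m$,
$$
\Bigl(b_n^{-1}\max_{t\in nA_j}X(t)\Bigr)_{j\le m}\ \Longrightarrow\ \bigl(\eta_\rho(A_j)\bigr)_{j\le m}.
$$
The function $b_n$ is regularly varying, with exponent $k\rho(2-\rho)$ if $\nu<k/2$ and with exponent $k$ if $\nu\ge k/2$.
\end{theorem}

\begin{proof}
We have $-\log\chi=\gamma/8+\frac12\log\gamma+\mathrm{const}+o(1)$ as $\gamma\to\infty$. So \eqref{e:RV} is equivalent to
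$$
\gamma(t)=8\nu\log|t|+\log L_2(|t|)+o(1)
$$
with a slowly varying $L_2$. Put $q=2\sqrt\nu=\rho a$. The field $W/q$ satisfies \eqref{e:Pi}, and in this proof $\widetilde W_n$, $Y_n$, $c_n$ and $\sigma_n$ refer to it. Let $d_n=\exp\{qc_n-q^2\sigma_n^2/2\}$.

By monotonicity we may assume that $f$ is a step function. Proposition \ref{p:compare}, with $w=q^{-1}\log f$ on the set where $f>0$, and Lemma \ref{l:surrogate} give
\begin{equation}\label{e:reduce}
\ell_n(f)\sim d_n\,\E\max_tf(t/n)\,e^{qS^-(t/n)-q^2\Psi(t/n)}\,e^{q(Y_n(t)-c_n)} .
\end{equation}
Apply Theorem \ref{t:poisson} conditionally on $S^-$. With $\mu_\rho$ defined by the same formula for all $\rho>0$, the maximum in \eqref{e:reduce} converges in law to
$$
\Bigl(\mathbf e^{-1}\int f^{1/\rho}\,d\mu_\rho\Bigr)^{\rho},
$$
where $\mathbf e$ is an independent standard exponential variable.

Suppose first that $\rho<1$. By Corollary \ref{c:moments}, applied with an exponent in $(q,a)$ to finitely many translates of $B(n)$, the maxima in \eqref{e:reduce} are uniformly integrable. Therefore
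\begin{equation}\label{e:asym}
\ell_n(f)/d_n\to\Gamma(1-\rho)\,\E\Bigl(\int f^{1/\rho}\,d\mu_\rho\Bigr)^\rho<\infty .
\end{equation}
This proves the convergence. Taking $f=\1_{\delta Q}$, we see that $b_{\delta n}/b_n$ has a positive finite limit for every $\delta>0$, so $b_n$ is regularly varying. By Lemma \ref{l:speed} and \eqref{e:sigma}, its exponent is $qa-q^2/2=k\rho(2-\rho)$.

Suppose now that $\rho\ge1$. The limiting variable has infinite mean, so $b_n/d_n\to\infty$ by Fatou's lemma. Let $A,A'$ be bounded boxes at a distance larger than $e^{-s}$, and put
$$
\zeta_A=\max_{t\in nA}\exp\{qY_{n,s}(t)-q^2(\sigma_n^2-s)/2\}.
$$
The variables $\zeta_A$ and $\zeta_{A'}$ are independent, $\zeta_A/d_n$ is tight, and $\E\zeta_{A'}\le Cb_n$ by Jensen's inequality. For every $K$,
$$
\E(\zeta_A\wedge\zeta_{A'})=\int_0^\infty\Prob(\zeta_A>z)\Prob(\zeta_{A'}>z)\,dz\le Kd_n+\Prob(\zeta_A>Kd_n)\,\E\zeta_{A'} .
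$$
Hence $\E(\zeta_A\wedge\zeta_{A'})=o(b_n)$. The remaining factor $e^{q(S^-+S_s)}$ is independent of $Y_{n,s}$ and has an integrable supremum on bounded sets. Since $\max_jz_j\ge\sum_jz_j-\sum_{i<j}z_i\wedge z_j$ for $z_j\ge0$, it follows that
\begin{equation}\label{e:additive}
\ell_n\Bigl(\sum_jf_j\1_{A_j}\Bigr)=\sum_jf_j\,\ell_n(\1_{A_j})+o(b_n)
\end{equation}
for boxes $A_j$ at positive distances from each other.

The functional $\ell_n$ is monotone, subadditive and invariant under translations by $n^{-1}\Z^k$. Cover $Q$ by translates of $\delta Q$, and also pack it with such translates separated by gaps of width $\delta^2$. By subadditivity and \eqref{e:additive}, all limit points of $b_{\delta n}/b_n$ are $\delta^k(1+O(\delta))$. Approximating $f$ from above and below in the same way, and letting $\delta\downarrow0$, gives $\ell_n(f)/b_n\to\int f$. In particular, $b_n$ is regularly varying with exponent $k$.
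\end{proof}

\begin{corollary}
Let $\nu<k/2$. The classical and block extremal indices of $X$, as defined in \cite{WS}, are zero. The random sup measure $\eta_\rho$ is stationary and self-similar with exponent $2\sqrt{2\nu k}-2\nu$. Its values on two disjoint boxes of positive volume are dependent, but neither is a multiple of the other.
\end{corollary}

\begin{proof}
Both indices equal the limit of $\E\max_{\mathcal R}e^{W-\gamma/2}/|\mathcal R|$ over rectangles $\mathcal R$ whose sides all tend to infinity. By subadditivity this limit is at most $\inf_nb_n/n^k=0$, the infimum being over integers. Stationarity and self-similarity are inherited from the limit theorem. The last claim holds because $\mu_\rho$ has full support and $x^\rho\vee y^\rho<(x+y)^\rho<x^\rho+y^\rho$ for $x,y>0$.
\end{proof}

Since \eqref{e:asym} is available for all $q\in(0,a)$ at once, it also determines the limit law of the Gaussian maximum.

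\begin{theorem}\label{t:gauss}
Let $W$ satisfy \eqref{e:Pi}, let $\overline W_n$ be its average over $nQ\cap\Z^k$, and let $M_n=\max_{nQ}W-\overline W_n$. Then $M_n-c_n$ converges in law, together with its exponential moments of all orders $q\in(0,\sqrt{2k})$. The limit does not depend on $L_1$.
\end{theorem}

\begin{proof}
By \eqref{e:Pi}, uniformly in $t\in nQ$,
$$
\Var\bigl(W(t)-\overline W_n\bigr)=g(n)/2+v(t/n)+o(1),
$$
where
$$
v(x)=2\int_Q\log|x-x'|\,dx'-\int_Q\int_Q\log|x'-x''|\,dx'dx'' .
$$
Recall that $\calW_q$ depends only on the variogram. We may therefore apply \eqref{e:asym} to the field $qW$ with $f=e^{q^2v/2}\1_Q$. With $\rho=q/a$ and \eqref{e:sigma}, this gives
$$
\E e^{q(M_n-c_n)}\to e^{q^2\Psi(e_1)/2}\,\Gamma(1-\rho)\,\E\Bigl(\int_Qe^{aqv/2}\,d\mu_\rho\Bigr)^\rho,\qquad0<q<a .
$$
The right side tends to $1$ as $q\downarrow0$, by dominated convergence. The continuity theorem for Laplace transforms completes the proof.
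\end{proof}

\begin{remark}
For $\nu<k/2$, \eqref{e:asym} determines $b_n$ up to bounded factors in terms of the Gaussian field:
$$
\log b_n=\E\max_{B(n)}W-\gamma(\lfloor n\rfloor e_1)/4+O(1).
$$
If $\gamma(t)=8\nu\log|t|+O(1)$, the field $Y_n$ is log-correlated, and Theorem 1.2 of \cite{DRZ} gives $m(n)=a\log n-\frac3{2a}\log\log n+O(1)$. In that case
$$
b_n\asymp n^{k\rho(2-\rho)}(\log n)^{-3\rho/2}.
$$
For general $L$ we do not obtain the slowly varying part of $b_n$ explicitly. The case $\nu=0$ is not covered by our results.
\end{remark}

\begin{example}
Let $k=2$ and $\gamma=\beta\mathfrak a$, where $\mathfrak a(t)=\frac2\pi\log|t|+\mathrm{const}+o(1)$ is the potential kernel of the simple random walk. Then $W$ is a discrete Gaussian free field pinned at the origin, and $\nu=\beta/(4\pi)$. The extremes of $X$ over disjoint macroscopic regions are asymptotically independent if and only if $\beta\ge4\pi$. For $\beta<4\pi$ they are described by $\eta_\rho$ with $\rho=\sqrt{\beta/(4\pi)}$.
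\end{example}

\begin{example}
For $0<\theta<1$ and $\beta>0$, the function
$$
\gamma(t)=4\nu\log(1+|t|^2)+\beta\bigl(\log(1+|t|^2)\bigr)^\theta
$$
is a variogram in every dimension, being a Bernstein function of $|t|^2$. It is not within a bounded distance of any multiple of $\log|t|$, so the convergence theorems for log-correlated fields do not apply. It does satisfy \eqref{e:RV}. The second term thus changes $b_n$ only by a slowly varying factor and leaves the limit $\eta_\rho$ unchanged.
\end{example}

\end{document}
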